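# A short martingale-free proof of the Littlewood–Paley inequality for symmetric jump semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos, Bogdan and Luks proved a Hardy–Stein identity and a two-sided $L^p$ square function estimate for symmetric pure-jump Lévy semigroups. We give a short proof of both, with explicit constants. One elementary lemma, proved by backward induction, replaces the stochastic calculus, the Burkholder–Gundy inequality and Stein's maximal theorem. An appendix fills a gap in the original argument concerning the strict inequality in the definition of the square function.

## 1. Introduction

Let $\nu$ be a symmetric measure on $\mathbb R^d\setminus\{0\}$ with $\int(1\wedge|y|^2)\,\nu(dy)<\infty$, and put $\psi(\xi)=\int(1-\cos(\xi\cdot y))\,\nu(dy)$. As in [BBL], assume the Hartman–Wintner condition
$$\psi(\xi)/\log|\xi|\to\infty\qquad(|\xi|\to\infty).\tag{HW}$$
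Let $\rho_t$ be the probability density with Fourier transform $e^{-t\psi}$, and let $P_tf=\rho_t*f$. Functions are real-valued outside the appendix. We write
$$p'=\frac p{p-1},\qquad \langle f,g\rangle=\int fg\,dx,\qquad a^{\langle r\rangle}=|a|^r\operatorname{sgn}a,\qquad \Delta_yu(x)=u(x+y)-u(x).$$
Define
$$Gf(x)^2=\int_0^\infty\!\!\int(\Delta_yP_tf(x))^2\,\nu(dy)\,dt,$$
$$\widetilde Gf(x)^2=\int_0^\infty\!\!\int_{\{y:\,|P_tf(x)|>|P_tf(x+y)|\}}(\Delta_yP_tf(x))^2\,\nu(dy)\,dt.$$

**Theorem.** *Let $1<p<\infty$ and $f\in L^p(\mathbb R^d)$.*

**(a)** *With $F(a,b)=|b|^p-|a|^p-p\,a^{\langle p-1\rangle}(b-a)\ge0$,*
$$\|f\|_p^p=\int_0^\infty\!\!\iint F\big(P_tf(x),P_tf(x+y)\big)\,\nu(dy)\,dx\,dt.$$

**(b)** *If $p\ge2$, then $\|Gf\|_p\le\sqrt p\,\|f\|_p$.*

**(c)** *We have*
$$\frac{\|f\|_p}{2\sqrt{p'}}\le\|\widetilde Gf\|_p\le\frac{\|f\|_p}{p-1}\qquad(1<p\le2),$$
$$\frac{\|f\|_p}{\sqrt e\,(p-1)}\le\|\widetilde Gf\|_p\le\sqrt p\,\|f\|_p\qquad(2\le p<\infty).$$

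With unspecified constants depending only on $p$, part (c) is the main theorem of [BBL] (Theorem 4.1). Parts (a) and (b) are their Theorem 3.2 and Lemma 4.2.

### Earlier proofs

In [BBL], part (a) is proved separately for $p\ge2$ and $p<2$. The second case needs a regularization of $|a|^p$ and estimates for $F$ from [BDL]. Part (b) uses Itô's formula with jumps, the process conditioned on its endpoint, an auxiliary square function $G_*$, and the Burkholder–Gundy inequality. Part (c) also uses Stein's maximal theorem [S2].

Later work concentrated on more general settings.

- The identity (a) has been reproved and extended by stochastic calculus [BK, BKP], by differential calculus in $L^p$ under extra kernel assumptions [BGP], and by Dirichlet form theory [G1, GK].
- Li and Wang [LW] and Gutowski [G2] study the square functions of nonlocal Dirichlet forms. Both use the Burkholder–Davis–Gundy inequality and Stein's maximal theorem. Gutowski shows that the upper bound for $p>2$ fails in that generality, correcting [LW].
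- The maximal theorem with constant $p'$ is usually deduced from Rota's martingale representation and Doob's inequality. See [S2], or [CHMNW] for a recent account.

Every earlier proof of (c) known to me uses both a martingale square function inequality and the maximal theorem.

### What is new

1. Lemma 1 constructs an explicit majorant of the sequence $P_\varepsilon^kh$. The maximal inequality follows immediately, and (b) follows from a telescoping sum. No stochastic process, auxiliary square function or interpolation theorem is used.
2. Integrating first in $x$ proves (a) for all $p$ at once, without regularization. The estimates of [BDL] are not needed anywhere.
3. The constants are explicit. I do not claim that they are sharp.

The closing applications of Hölder's inequality and duality follow Stein [S1] and [BBL]. Other borrowed ideas are credited where they appear.

### A point about ties

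Put $\chi(a,b)=\mathbf 1_{|a|>|b|}+\frac12\mathbf 1_{|a|=|b|}$ and
$$Sf(x)^2=\int_0^\infty\!\!\int\chi\big(P_tf(x),P_tf(x+y)\big)\,(\Delta_yP_tf(x))^2\,\nu(dy)\,dt .$$
Then $\widetilde Gf\le Sf\le Gf$. The symmetrization formula (2.2) in the arXiv version of [BBL] overlooks pairs of points at which a function takes opposite nonzero values. The argument there therefore proves the lower bounds for $S$, and $S$ is the definition adopted in [G2].

Sections 2–5 prove the theorem for $S$ and replace the whole argument of [BBL]. The independent appendix supplies the additional fact that $Sf=\widetilde Gf$ almost everywhere. Thus (c) holds exactly as originally stated.

## 2. Standard facts

The operators $P_t$ are symmetric, preserve positivity and integrals, and commute with translations. They form a strongly continuous contraction semigroup on $L^p$ and on $C_0$. Under (HW), $\rho_t$ is smooth and all its derivatives lie in $L^1\cap L^\infty$. See [KS], or Step 1 of the appendix.

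If $\psi(\xi)=0$, then $\psi(n\xi)=0$ for all integers $n$, so $\xi=0$ by (HW). Hence $\|\rho_t\|_\infty\le\int e^{-t\psi}\,d\xi\to0$ as $t\to\infty$. The bound $\|P_tf\|_p\le\|\rho_t\|_\infty^{1/p'}\|f\|_1$ and density then give $\|P_tf\|_p\to0$ for every $f\in L^p$.

Let $\mathcal D_p$ be the algebra of smooth functions that lie in $L^p\cap L^\infty$ together with all their derivatives. For $u\in\mathcal D_p$, the function $\Delta_yu+\Delta_{-y}u$ has norm $O(1\wedge|y|^2)$ in both $L^p$ and $C_0$. So
$$Lu=\tfrac12\int(\Delta_yu+\Delta_{-y}u)\,\nu(dy)$$
converges absolutely in both spaces. The usual formula for the generator [Sa, Theorem 31.5] gives $P_tu-u=\int_0^tP_sLu\,ds$. Thus $\partial_tP_tu=P_tLu=LP_tu$ in both norms.

**It suffices to prove the theorem for $f\in\mathcal D_p$.** Indeed, if $f\in L^p$ and $s>0$, then $P_sf\in\mathcal D_p$. Replacing $f$ by $P_sf$ restricts every time integral above to $(s,\infty)$. As $s\downarrow0$, these integrals converge monotonically and $\|P_sf\|_p\to\|f\|_p$. In Sections 3–5 we therefore assume $0\ne f\in\mathcal D_p$.

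## 3. Proof of (a)

Let $u\in\mathcal D_p$. Since $\int|u(x+y)|^p\,dx=\int|u(x)|^p\,dx$, for each $y$ we have
$$\int F\big(u(x),u(x+y)\big)\,dx=-p\,\langle u^{\langle p-1\rangle},\Delta_yu\rangle .$$
Average over $\pm y$ and integrate against $\nu$ to get
$$\iint F\big(u(x),u(x+y)\big)\,dx\,\nu(dy)=-p\,\langle u^{\langle p-1\rangle},Lu\rangle .\tag{1}$$
On the other hand, integrating $\partial_t|P_tf(x)|^p$ in $t$ and $x$ gives
$$\|f\|_p^p-\|P_Tf\|_p^p=-p\int_0^T\big\langle (P_tf)^{\langle p-1\rangle},LP_tf\big\rangle\,dt .$$
Fubini's theorem applies because $\int|P_tf|^{p-1}|LP_tf|\,dx\le\|f\|_p^{p-1}\|Lf\|_p$. Insert (1) with $u=P_tf$ and let $T\to\infty$. ∎

## 4. The majorant lemma and its two consequences

Fix $\varepsilon>0$ and write $P=P_\varepsilon$.

**Lemma 1.** *Let $1<q<\infty$, $0\le h\in L^q$ and $n\ge1$. There are nonnegative $w_0,\dots,w_{n+1}\in L^q$ such that*
$$w_k\ge P^kh\quad\text{and}\quad w_k\ge Pw_{k+1}\quad(0\le k\le n),\qquad\|w_0\|_q\le q'\|h\|_q .$$

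*Proof.* Put $h_k=P^kh$ and $w_{n+1}=0$. For $k=n,\dots,0$ define
$$z_k=\big(P(w_{k+1}^q)\big)^{1/q},\qquad w_k=\max(h_k,z_k).$$
These functions lie in $L^q$. Jensen's inequality gives $z_k\ge Pw_{k+1}$ and $z_k^{q-1}\ge P(w_{k+1}^{q-1})$. In particular, the two pointwise claims hold.

For $c\ge0$, the function $s\mapsto s^q-q'c\,s^{q-1}$ has derivative $qs^{q-2}(s-c)$, so it decreases on $[0,c]$. Either $w_k=z_k$ or $z_k<w_k=h_k$, and in both cases
$$w_k^q-q'h_kw_k^{q-1}\le z_k^q-q'h_kz_k^{q-1}\le P(w_{k+1}^q)-q'h_k\,P(w_{k+1}^{q-1}).$$
Let $I_k=\int(w_k^q-q'h_kw_k^{q-1})\,dx$. Since $P$ is symmetric and preserves integrals, the right-hand side has integral $I_{k+1}$. Hence $I_0\le I_1\le\dots\le I_{n+1}=0$, and so
$$\|w_0\|_q^q\le q'\langle h,w_0^{q-1}\rangle\le q'\|h\|_q\|w_0\|_q^{q-1}.\qquad∎$$

The recursion for $w_k^q$ is that of a Snell envelope in optimal stopping. The function $s^q-q'cs^{q-1}$ comes from Burkholder's proof of Doob's inequality [Bu]; see also [ABPST].

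### The maximal inequality

Put $f^*=\sup_{t\ge0}|P_tf|$. Apply Lemma 1 with $q=p$ and $h=|f|$. For $k\le n$,
$$|P_{2k\varepsilon}f|\le P^k(P^kh)\le P^kw_k\le w_0 .$$
Thus $\big\|\max_{k\le n}|P_{2k\varepsilon}f|\big\|_p\le p'\|f\|_p$. Let $n\to\infty$, and then let $\varepsilon=2^{-j}\to0$. Monotone convergence and the continuity of $t\mapsto P_tf(x)$ give
$$\|f^*\|_p\le p'\|f\|_p.\tag{2}$$

### Proof of (b)

For $p=2$, part (a) says that $\|Gf\|_2=\|f\|_2$. So let $p>2$. For $u\in\mathcal D_p$ put
$$\Gamma(u)=\int(\Delta_yu)^2\,\nu(dy)=L(u^2)-2uLu .$$
We need two familiar inequalities (compare [BGL, §4.7]):
$$\Gamma(P_su)\le P_s\Gamma(u),\qquad \varepsilon\,\Gamma(Pu)\le P(u^2)-(Pu)^2.\tag{3}$$
The first is Jensen's inequality, since $\Delta_yP_s=P_s\Delta_y$. For the second, put $v_s=P_{\varepsilon-s}u$. Then
$$\frac d{ds}P_s(v_s^2)=P_s\big(L(v_s^2)-2v_sLv_s\big)=P_s\Gamma(v_s)\ge\Gamma(P_sv_s)=\Gamma(Pu),$$
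and we integrate over $0\le s\le\varepsilon$.

Let $q=(p/2)'$, take $h\ge0$ with $\|h\|_q=1$, and let $w_k$ be given by Lemma 1. Write $u_k=P^kf$. For $1\le k\le n$, (3) and Lemma 1 give
$$\begin{aligned}
\varepsilon\langle\Gamma(u_{2k}),h\rangle
&\le\varepsilon\langle\Gamma(u_k),P^kh\rangle\\
&\le\langle P(u_{k-1}^2)-u_k^2,\;w_k\rangle\\
&\le\langle u_{k-1}^2,w_{k-1}\rangle-\langle u_k^2,w_k\rangle .
\end{aligned}$$
The right-hand sides telescope. Their sum is at most $\langle f^2,w_0\rangle\le\frac p2\|f\|_p^2$. Since $n$ is arbitrary,
$$2\varepsilon\sum_{k\ge1}\langle\Gamma(P_{2k\varepsilon}f),h\rangle\le p\,\|f\|_p^2 .$$
The left-hand side equals
$$\int_0^\infty\!\!\iint(\Delta_yP_{t_\varepsilon}f(x))^2\,h(x)\,\nu(dy)\,dx\,dt,\qquad t_\varepsilon=2\varepsilon\lceil t/(2\varepsilon)\rceil .$$
Let $\varepsilon\to0$. Fatou's lemma gives $\langle(Gf)^2,h\rangle\le p\|f\|_p^2$. Taking the supremum over $h$ yields $\|Gf\|_p^2\le p\|f\|_p^2$. ∎

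The passage from $u_{2k}$ to $u_k$ is the time doubling used in [BBL]. Testing a square function against a majorant of the dual function is a classical device of martingale theory; see [Ga].

## 5. Proof of (c) for $S$

Let $dm=\nu(dy)\,dx\,dt$, and abbreviate $a=P_tf(x)$ and $b=P_tf(x+y)$. The map $(t,x,y)\mapsto(t,x+y,-y)$ preserves $m$ and exchanges $a$ and $b$. Also $\chi(a,b)+\chi(b,a)=1$. So (a) gives
$$\begin{aligned}
\|f\|_p^p&=\int\chi(a,b)\big(F(a,b)+F(b,a)\big)\,dm\\
&=p(p-1)\int\chi(a,b)\,(b-a)\Big(\int_a^b|s|^{p-2}\,ds\Big)\,dm .
\end{aligned}$$
Where $\chi(a,b)>0$, every $s$ between $a$ and $b$ satisfies $|s|\le|a|\le f^*(x)$. In particular, $Sf=0$ wherever $f^*=0$. Setting $J=\int_{\{f^*>0\}}(f^*)^{p-2}(Sf)^2\,dx$, we obtain
$$\|f\|_p^p\ge p(p-1)J\quad(p\le2),\qquad\quad\|f\|_p^p\le p(p-1)J\quad(p\ge2).\tag{4}$$

**Upper bound for $p\ge2$.** This follows from (b), since $Sf\le Gf$.

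**Upper bound for $p\le2$.** By Hölder's inequality, (4) and (2),
$$\|Sf\|_p^2\le J\,\|f^*\|_p^{2-p}\le\frac{(p')^{2-p}}{p(p-1)}\|f\|_p^2\le\frac{\|f\|_p^2}{(p-1)^2}.$$

**Lower bound for $p\ge2$.** Now Hölder's inequality gives $J\le\|f^*\|_p^{p-2}\|Sf\|_p^2$. By (4) and (2),
$$\|f\|_p^2\le p(p-1)(p')^{p-2}\|Sf\|_p^2=(p-1)^2(p')^{p-1}\|Sf\|_p^2\le e\,(p-1)^2\|Sf\|_p^2 .$$

**Lower bound for $p\le2$.** Here $f\in\mathcal D_p\subset L^2$. Let $g\in C_c^\infty$. Polarize (a) with exponent $2$ and symmetrize as above:
$$|\langle f,g\rangle|\le\int|\Delta_yP_tf|\,|\Delta_yP_tg|\,dm=2\int\chi(a,b)\,|\Delta_yP_tf|\,|\Delta_yP_tg|\,dm .$$
By the Cauchy–Schwarz inequality in $(t,y)$, Hölder's inequality in $x$, and (b) with exponent $p'$,
$$|\langle f,g\rangle|\le2\langle Sf,Gg\rangle\le2\sqrt{p'}\,\|Sf\|_p\|g\|_{p'} .$$
Taking the supremum over $\|g\|_{p'}\le1$ gives $\|f\|_p\le2\sqrt{p'}\,\|Sf\|_p$. ∎

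## Appendix. Ties have measure zero

This appendix is needed only to transfer the lower bounds from $S$ to $\widetilde G$.

**Lemma 2.** *If $1<p<\infty$ and $0\ne g\in L^p$, then $P_tg(x)\ne0$ for almost every $(t,x)$.*

To apply it, let $0\ne f\in L^p$ and $y\neq0$. Then $g=f+f(\cdot+y)$ is nonzero, since otherwise $|f|$ would be a nonzero periodic function in $L^p$. By Lemma 2 and Fubini's theorem, the set $\{a=-b\}$ is $m$-null. The set $\{a=b\}$ contributes nothing to $Sf$. Hence **$Sf=\widetilde Gf$ almost everywhere**, which completes the proof of the Theorem.

We use the Phragmén–Lindelöf principle [T, §5.61] in the following form. Suppose a function is holomorphic in a sector of opening $\pi/\alpha$, continuous on its closure, and $O(\exp|z|^\beta)$ for some $\beta<\alpha$. Then any bound for its modulus on the boundary holds throughout the sector.

*Proof of Lemma 2.*

**Step 1: complex time.** Write $\psi=\psi_0+\hat\sigma$, where
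$$\psi_0(\xi)=\int_{|y|\le1}(1-\cos(\xi\cdot y))\,\nu(dy),\qquad\sigma=\nu(\{|y|>1\})\,\delta_0-\nu|_{\{|y|>1\}} .$$
The function $\psi_0$ is nonnegative and smooth, with polynomially bounded derivatives. It satisfies (HW), because $\sigma$ is a finite signed measure.

So for $\operatorname{Re}z>0$, the function $e^{-z\psi_0}$ is the Fourier transform of a Schwartz function $\varphi_z$ that depends holomorphically on $z$. Each Schwartz seminorm of $\varphi_z$ grows at most polynomially on $\operatorname{Re}z\ge1$. The formula
$$\rho_z=\varphi_z*\sum_{k\ge0}\frac{(-z)^k}{k!}\,\sigma^{*k}$$
extends $\rho_t$ to complex times. For each $x$, the function $H_x(z)=\rho_z*g(x)$ is therefore holomorphic on $\operatorname{Re}z>0$. With $A=\|\sigma\|+1$, it satisfies
$$|H_x(1+z)|\le Ce^{A|z|}\qquad(\operatorname{Re}z\ge0).\tag{5}$$

**Step 2: a zero of infinite order.** Suppose that $P_tg(x)=0$ on a set of positive measure. By Fubini's theorem and the identity theorem, there is a set $E\subset\mathbb R^d$ of positive measure on which $P_tg$ vanishes for every $t>0$.

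Let $x_0\in E$ be a density point of $E$. Then every $P_tg$ vanishes to infinite order at $x_0$. Otherwise its first nonzero Taylor term would make it nonzero on a truncated open cone with vertex $x_0$, which contradicts the choice of $x_0$.

**Step 3: fast decay.** Fix $x\in\mathbb R^d$, and let $D$ be the derivative along the constant vector $x-x_0$. Put $\tau=1/(2A)$ and $n=\lfloor t/\tau\rfloor$. Then
$$D^nP_{1+t}g=(D\rho_\tau)^{*n}*P_{1+t-n\tau}g .$$
Taylor's formula on the segment from $x_0$ to $x$ gives, as $t\to\infty$,
$$|H_x(1+t)|\le\frac{\|D\rho_\tau\|_1^n\,\|P_1g\|_\infty}{n!}\le\exp\big(-2At\log t+O(t)\big).\tag{6}$$

**Step 4: conclusion.** For $N>0$ and $\operatorname{Re}z\ge0$, let
$$K_N(z)=e^{Nz}z^{Az}H_x(1+z),$$
using the principal branch, with $z^{Az}=1$ at $z=0$. On the imaginary axis $|z^{Az}|=e^{-\pi A|z|/2}$, so $|K_N|\le C$ there by (5). By (6), $K_N$ is bounded on the positive real axis. By (5), $K_N=O(\exp|z|^{3/2})$ throughout the half-plane.

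The Phragmén–Lindelöf principle in the two quadrants shows that $K_N$ is bounded. Applied next in the half-plane, it gives $|K_N|\le C$, with $C$ independent of $N$.

Letting $N\to\infty$ forces $H_x(1+t)=0$ for all $t>0$, so $H_x\equiv0$. Since $x$ was arbitrary, $P_tg=0$ for all $t>0$. Letting $t\to0$ gives $g=0$, a contradiction. ∎
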